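# Finding an optimal junction tree is as hard as inference at squared cliquewidth

Claude

*Autonomous unpublished manuscript*

## Abstract

The cost of inference on a junction tree is its total state space. We determine the complexity of finding a junction tree that minimizes this cost, as a function of the minimum $T$. For Bayesian networks with binary variables, finding the optimum at cliquewidth $O(k)$ is shown to be as hard as deciding whether evidence is possible at cliquewidth $k^2$. Hence, unless $\mathrm{FPT}=\mathrm{W}[1]$, the optimum cannot be found in time polynomial in $T$, or in time $2^{o(k^2)}n^{O(1)}$ on $n$ vertices. Exhaustive dynamic programming takes time $T^{O(\log T)}$, and this exponent is optimal under the $k\times k$ Clique hypothesis. When the budget is written in unary, the problem is polynomially equivalent to deciding whether evidence is possible at cliquewidth $\log^2 n$.

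## 1 Introduction

The junction tree algorithm [LS88] stores and processes one table for each clique of a junction tree. Its time and memory are governed by the sum of the table sizes, called the *total state space*. We write $T(G)$ for the smallest total state space of a junction tree of a graph $G$. Following Becker and Geiger [BG96], we call the treewidth plus one the *cliquewidth*.

Computing $T(G)$ is NP-hard [We90, BF05]. This alone need not trouble a user, who is about to spend time $T(G)$ on inference, and $T(G)$ may be exponential in the size of $G$. The relevant question is whether the best junction tree can be found in about the time it takes to use it. Becker and Geiger approximate the logarithm of the largest table, and they close by asking for an exact algorithm as fast as optimal inference. They pose this question for the largest table. We answer it for the total state space, the cost for which the largest table is a proxy.

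Much is known about the largest clique. For $n$ vertices and cliquewidth $k$, an optimum can be found in time $n^{O(k)}$ [ACP87] or $2^{O(k^2)}n^4$ [KL23]. A factor of 2 is attainable in time $2^{O(k)}n$ [Ko21], and a factor of $1+\epsilon$ in time $k^{O(k/\epsilon)}n^4$ [KL23]. Less is known about the total state space. It has been treated by heuristics [Kj90] and by exhaustive search [OV12]. The work closest to ours is by Bodlaender and Fomin [BF05]. For a family of costs that includes the total state space of binary variables, they show that a minimal triangulation attains the optimum. They also give polynomial algorithms for graphs of treewidth two and for graphs with polynomially many minimal separators. We know of no earlier evidence against an algorithm polynomial in $T(G)$.

We give a reduction that turns a formula of length $\ell$ and cliquewidth $k^2$ into a Bayesian network with binary variables and cliquewidth $O(k)$. It takes time $2^{O(k)}\ell^{O(1)}$, and the optimal total state space of the network tells whether the formula is satisfiable. This rules out time polynomial in $T$ unless $\mathrm{FPT}=\mathrm{W}[1]$. It also rules out time $T^{o(\log T)}$ under the $k\times k$ Clique hypothesis, which matches the standard dynamic program.

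Becker and Geiger also discuss whether inference can be polynomial when the cliquewidth is more than logarithmic. For the total state space, the two questions turn out to be linked exactly. An optimal junction tree can be found in time polynomial in $T$ if and only if possibility of evidence can be decided in polynomial time at cliquewidth $\log^2 n$.

The idea of the reduction is as follows. A separator that crosses a path of $2^k$ binary vertices pays for one vertex, but the position of that vertex carries $k$ bits. We construct long cycles, called rings, in which every optimal junction tree cuts at equal distances, so that these bits are remembered all around the ring. A separator that crosses $k$ rings then carries $k^2$ bits.

Section 2 collects the facts we need about triangulations. Section 3 analyzes a single ring, and Section 4 connects the rings. Section 5 passes from arbitrary state space sizes to binary variables and states the main theorem. Section 6 gives the upper bound, the equivalence and the lower bounds. Section 7 discusses their scope.

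## 2 The Total State Space

Each vertex $v$ has an integer state space size $d(v)\ge2$. The *size* of a vertex set $X$ is $d(X)=\prod_{v\in X}d(v)$. The set of neighbors of $X$ in $G$ that lie outside $X$ is denoted $N(X)$. Logarithms are to base 2.

**Definition** A *junction tree* of $G$ is a tree of vertex sets, called *bags*, such that every vertex and every edge lies in a bag, and the bags containing any one vertex form a subtree. Its *total state space* is the sum of the sizes of its bags. A *triangulation* of $G$ is a chordal supergraph on the same vertices. It is *minimal* if no proper subgraph of it is a triangulation.

The maximal cliques of a triangulation can be arranged as a junction tree. Conversely, completing the bags of a junction tree gives a triangulation whose maximal cliques are among the bags. So $T(G)$ is also the minimum, over triangulations, of the total size of the maximal cliques.

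We use two standard properties of junction trees. First, every clique lies in a bag. Second, if $K$ and $K'$ are adjacent bags, then $K\cap K'$ meets every path from a vertex occurring on the side of $K$ to a vertex occurring on the side of $K'$. In particular, a bag lying between two others meets every path from one to the other.

The next two lemmas are known (see [BF05, BT01]). We include their short proofs.

**Lemma 1** *Some minimal triangulation attains $T(G)$.*

**Proof:** A triangulation that is not minimal has an added edge $vw$ whose removal leaves it chordal [RTL76]. The common neighbors of $v$ and $w$ form a clique, since otherwise the removal would create a chordless four-cycle. Hence $vw$ lies in only one maximal clique $K$. The removal replaces $K$ by at most two maximal cliques, $K\setminus\{v\}$ and $K\setminus\{w\}$, each of size at most $d(K)/2$. $\square$

**Definition** Let $H$ be a minimal triangulation of $G$. A *block* is a connected component of $G-X$, where $X$ is a clique of $H$, possibly empty.

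**Lemma 2** *A block $C$ has the same neighborhood $N(C)$ in $H$ as in $G$. Moreover, $N(C)\cup\{v\}$ is a clique of $H$ for some $v\in C$.*

**Proof:** Take the complete graph on $X$. For every component $C'$ of $G-X$, glue $H[C'\cup N(C')]$ to it along the clique $N(C')$. The result is a triangulation contained in $H$, so it equals $H$. This proves the first claim.

The chordal graph $H[C\cup N(C)]$ has a perfect elimination ordering that ends with the clique $N(C)$. Let $v$ be the last vertex of $C$ in it. For $w\in N(C)$, take a shortest path in $H$ from $v$ to $w$ with inner vertices in $C$. It has no inner vertex, because the two neighbors on the path of the earliest one would be adjacent. $\square$

## 3 The Ring

Fix an integer $h\ge2$, and put $L=2^h$, $m=L-1$ and $\beta=64$.

**Definition** A *ring* is a cycle with vertices $y_0,\dots,y_{RL-1}$, where $R$ is a positive multiple of $3m$. Edge number $x$ joins $y_{x-1}$ and $y_x$, with indices modulo $RL$.

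- Edge $jL$ is called *anchor $j$*. All anchors have the *color* $\infty$.
- Any other edge $x$ has the color $(i,\ x\bmod 3)$, where $2^i$ is the largest power of two dividing $x$. There are $3h$ such colors.
- Edge $x$ is *marked* if $m$ divides $x$.

The first coordinate of the color is the ruler sequence, familiar from vertex rankings of paths.

An *interval* is a nonempty run of consecutive edges containing at most one anchor. We write $|I|$ for its number of edges, $r(I)$ for its number of distinct colors, and $c(I)$ for its number of marked edges. Since $|I|\le 2L-1\le3m$, we have $c(I)\le3$. Put
$$f(I)=\beta^{r(I)}2^{c(I)}.$$
Let $F(I)=0$ if $|I|=1$, and otherwise let
$$F(I)=f(I)+\min\,\bigl(F(I_1)+F(I_2)\bigr),$$
where the minimum is over all splittings of $I$ into two intervals. In Section 4, the cost of triangulating $I$ will be $8F(I)$.

A function of intervals is *affine* if it has the form $\kappa+\sum_{x\in I}w(x)$. We call $\kappa$ its constant term. Our aim is an affine lower bound for $F$ that is attained exactly at length $L$.

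**Lemma 3** *For each $j=1,\dots,h$ there is an affine function $\varphi_j$ with $f(I)\ge\varphi_j(I)$ for all intervals $I$, and with equality when $|I|=2^j$. Its constant term and its values on single edges are negative.*

**Proof:** We first count colors:
$$\text{if $I$ contains exactly $\mu\in\{4,5\}$ multiples of $2^i$, then } r(I)=3i+\mu. \tag{1}$$
Here $i\le h-2$, since $I$ has at most one anchor. Two edges of color $(i',b)$ differ by a multiple of $6\cdot2^{i'}$, so the $\mu$ multiples of $2^i$ have distinct colors. For each $i'<i$, the interval contains three consecutive odd multiples of $2^{i'}$, and these have all three residues modulo 3. This proves (1).

Put $\rho_1=2$ and $\delta_1(I)=|I|-2$. For $j\ge2$, put $\rho_j=3j-2$ and $\delta_j(I)=\mu-4$, where $\mu$ is the number of multiples of $2^{j-2}$ in $I$. Thus $\delta_j(I)=0$ when $|I|=2^j$. We claim:

(a) If $\delta_j(I)<0$, then $c(I)\le1$.

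(b) If $\delta_j(I)=0$, then $r(I)=\rho_j$.

(c) If $\delta_j(I)>0$, then $\beta^{r(I)-\rho_j}\ge1+3\delta_j(I)$.

For (a), note that $|I|<2^j\le L$, so $|I|\le m$. Claim (b) is clear for $j=1$ and is (1) for $j\ge2$.

For (c), first let $j\ge2$. If $5\le\mu\le7$, then (1) applied to a subinterval gives $r(I)\ge\rho_j+1$, which suffices. Otherwise $4\cdot2^\eta\le\mu<8\cdot2^\eta$ for some $\eta\ge1$. Then $I$ contains four multiples of $2^{j-2+\eta}$, so $r(I)\ge\rho_j+3\eta$, and $\beta^{3\eta}\ge24\cdot2^\eta>3\mu$. Now let $j=1$. If $|I|\in\{3,4\}$, then $r(I)\ge3$, which suffices. If $|I|\ge5$, multiply the inequality for $j=2$ by $\beta^2$.

Let $\lambda_j(c)=1+c$ for $j<h$, and let $\lambda_h(c)=2c$. Then $2^c\ge\lambda_j(c)$ for all integers $c\ge0$. Equality holds at $c=c(I)$ when $|I|=2^j$, because then $c(I)\in\{0,1\}$ for $j<h$ and $c(I)\in\{1,2\}$ for $j=h$. Define
$$\varphi_j(I)=\beta^{\rho_j}\bigl(\lambda_j(c(I))+3\delta_j(I)\bigr).$$
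This function is affine and has a negative constant term. If $\delta_j(I)<0$, as is the case for single edges, it is negative by (a). If $\delta_j(I)\ge0$, then (b) and (c) give
$$f(I)\ge\beta^{\rho_j}\,2^{c(I)}\bigl(1+3\delta_j(I)\bigr)\ge\varphi_j(I).$$
Both steps are equalities when $|I|=2^j$. $\square$

**Lemma 4** *There is an affine function $\Phi$ with $F(I)\ge\Phi(I)$ for all intervals $I$, and with equality if and only if $|I|=L$.*

**Proof:** For $j=0,\dots,h$ we construct an affine $\Phi_j\le F$ with constant term $\kappa_j\le0$, such that equality holds exactly at length $2^j$. Take $\Phi_0=0$ and
$$\Phi_j=\varphi_j+\Phi_{j-1}+\kappa_{j-1}.$$
For $j\ge1$, the function $\Phi_j$ is negative on single edges, where $F$ is zero. If $|I|\ge2$ and $I_1,I_2$ is an optimal splitting, then
$$F(I)=f(I)+F(I_1)+F(I_2)\ge\varphi_j(I)+\Phi_{j-1}(I_1)+\Phi_{j-1}(I_2)=\Phi_j(I).$$
Equality requires $|I_1|=|I_2|=2^{j-1}$. Conversely, if $|I|=2^j$, splitting $I$ into halves attains $\Phi_j(I)$. Put $\Phi=\Phi_h$. $\square$

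**Definition** *Gap $j$* of a ring is the path $y_{jL},\dots,y_{(j+1)L-1}$ between anchors $j$ and $j+1$. A *cut* chooses one vertex in every gap. The chosen vertices divide the ring into $R$ intervals, called *pieces*, and piece $j$ is the one containing anchor $j$. The cut is *even* if all pieces have length $L$.

An even cut chooses the vertices $y_{jL+\sigma}$ for a single $\sigma\in\{0,\dots,L-1\}$. Its *value* is $-\sigma\bmod m$, and all $m$ values occur. Piece $j$ has one or two marked edges. It has two exactly when its last edge $jL+\sigma$ is marked. Since $L\equiv1\pmod m$,
$$\text{piece $j$ has two marked edges} \iff j \text{ is congruent to the value modulo } m. \tag{2}$$

For example, let $L=4$ and $\sigma=1$, so that the value is 2. Pieces 0, 1 and 2 consist of the edges $-2,\dots,1$, then $2,\dots,5$, then $6,\dots,9$. Only piece 2 contains two multiples of 3.

## 4 The Reduction

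**Definition** A *constraint system* has variables with values in $\{0,\dots,m-1\}$ and a nonempty list of *exclusions*. An exclusion forbids one combination $v=\alpha$, $v'=\alpha'$ for two distinct variables. Every variable occurs in some exclusion. The graph of the system joins variables that share an exclusion.

Suppose we are given a system with $E$ exclusions, and a junction tree of its graph with at most $p$ variables per bag. Going down this tree, assign each variable a number $\chi(v)\in\{1,\dots,p\}$ so that variables in a common bag get different numbers.

**The layout.** Attach each exclusion as a leaf to a bag containing its variables. Duplicate bags to reduce degrees, discard branches without exclusions, and suppress nodes with one child. This gives an ordered binary tree whose leaves are the exclusions. Each of its edges has at most $p$ variables occurring on both sides.

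Replace the leaf of each exclusion $(v=\alpha,\ v'=\alpha')$ by a binary tree with $6m-1$ leaves, called *sites*. Assign $3m$ of these sites to $v$ and $3m$ to $v'$, with exactly one site shared. Order them so that, within this subtree, $\alpha$ sites of $v$ and $\alpha'$ sites of $v'$ precede the shared one. Each tree edge still has at most $p$ variables occurring on both sides.

Give each variable a ring with as many anchors as the variable has sites. Assign anchors $0,1,\dots$ to these sites from left to right. A site $t$ has $n_t\in\{1,2\}$ anchors. At the shared site above, their numbers are congruent to $\alpha$ and $\alpha'$ modulo $m$.

After its root is suppressed, the tree is the dual of a triangulated polygon. Inner nodes correspond to triangles, inner edges to diagonals, and sites to sides. We call triangles, diagonals and sides *faces*, and regard each as a set of corners.

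A gap connects the sites of two consecutive anchors. We say that it *crosses* the faces on the tree path between these sites, including the two sides. A tree edge divides the sites into two cyclic arcs, so it is crossed by at most two gaps from each of at most $p$ rings. Hence every face is crossed by at most $3p$ gaps. Side $t$ is crossed by exactly $2n_t$ gaps.

**The graph.** Let $D$ be a large power of two, fixed below. The graph $G$ has the following vertices and edges.

1. The *corners* of the polygon have size $D$. They are joined along sides and diagonals.
2. The set $W$ of *hubs* consists of one color hub of size $\beta$ for each color other than $\infty$, mark hubs $w_{i,j}$ of size 2 for $1\le i\le p$ and $0\le j\le2$, and a hub $z$ of size 8. The hubs are adjacent to one another and to all corners.
3. Each site $t$, with side $\{a,b\}$, has a *tip* $s_t$ of size 32, adjacent to $a$, $b$ and all hubs.
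4. Each site $t$ also has a vertex $g_t$ of size 2. It is adjacent to $s_t$, to one corner $a$ of its side, to all color hubs, and to $z$ if $n_t=1$.
5. The rings are included, with vertices of size 2. Both ends of an anchor at site $t$ are adjacent to $s_t$ and $g_t$. Both ends of any other ring edge are adjacent to the hub of its color.
6. Both ends of a marked edge $x$ in the ring of $v$ are adjacent to $w_{\chi(v),\,(x/m)\bmod3}$. If $x$ is an anchor at site $t$, then $g_t$ is adjacent to this hub too.

The pair $\{s_t,g_t\}$ has size $\beta$, so it acts as the hub of the color $\infty$. The marked edges of an interval have distinct mark hubs. Therefore, if $|I|\ge2$, the set $I^\circ$ of inner vertices of $I$ satisfies
$$d(N(I^\circ))=4f(I), \tag{3}$$
where the factor 4 comes from the two ends of $I$.

Let $u$ be a cut of all the rings. It determines $n_t$ pieces at site $t$. Let $c_t$ be their total number of marked edges, and let $C_t$ consist of $g_t$ and their inner vertices. The set $C_t$ is connected. Its neighbors are the corner $a$, the tip $s_t$, all color hubs, the $2n_t$ ends of the pieces, $c_t$ distinct mark hubs, and $z$ if $n_t=1$. With $\Gamma=\beta^{3h+2}$, both values of $n_t$ give
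$$d(N(C_t)\cup\{g_t\})=D\Gamma\,2^{c_t-n_t}. \tag{4}$$
Define
$$\mathrm{cost}_t(u)=D\Gamma\,2^{c_t-n_t}+8\sum_{\text{pieces } I\text{ at }t}F(I).$$

Let
$$\Lambda=\max\{2^{3p+9}d(W),\ \ 256L\beta^{3h+1},\ \ 6p(16\Gamma+1)\},$$
and let $D$ be the least power of two with $D\ge12\Lambda$. Then $D=2^{O(p+h)}$, independently of $E$. Since $F(I)\le 2L\cdot8\beta^{3h+1}$ and $c_t-n_t\le4$, we have
$$8\sum_{\text{pieces } I\text{ at }t}F(I)<D,\qquad \mathrm{cost}_t(u)\le D(16\Gamma+1). \tag{5}$$

**Definition** A *standard bag* of a triangle consists of its corners, $W$, and one vertex from each gap crossing it. A standard bag of side $t$ consists of its corners, $W$, $s_t$, and one vertex from each gap crossing it. The *quota* $q$ of a triangle or side is the size of any of its standard bags. A diagonal has quota 0. Let $A$ be the sum of all quotas.

The quota of a triangle is a multiple of $D^3$ and satisfies $q+D^3\le\Lambda D^3$. The quota of any other face is a multiple of $D^2$ and satisfies $q+D^2\le\Lambda D^2$.

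**Lemma 5** *For every cut $u$, the graph $G$ has a junction tree of total state space $A+\sum_t\mathrm{cost}_t(u)$ in which every bag has size at most $D^4$.*

**Proof:** Place on the dual tree the standard bags whose ring vertices are chosen by $u$. To the bag of side $t$ attach $N(C_t)\cup\{g_t\}$. Below it, split each piece recursively as in the definition of $F$. An interval $I$ that is split at the vertex $y$ receives the bag $N(I^\circ)\cup\{y\}$. The total follows from (3) and (4), and the bound on the bags from the choice of $D$.

Each ring edge lies, together with its neighbors from items 5 and 6, in the bag of the last interval that contains it and is split. If the edge is a whole piece, it lies with them in $N(C_t)\cup\{g_t\}$. The remaining edges of $G$ lie in this latter kind of bag or in standard bags.

The standard bags containing a given vertex form a subtree. For a vertex chosen by $u$, this subtree is the path that its gap crosses. Below the standard bags, each bag has just one vertex missing from its parent, namely $g_t$ or $y$. That vertex is introduced only once and is in no standard bag. Hence the bags form a junction tree. $\square$

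We next show that nothing better is possible. Let $H$ be a minimal triangulation of $G$, and fix a junction tree whose bags are the maximal cliques of $H$.

**Definition** A triangle is *regular* if exactly one bag contains it and this is a standard bag of the triangle. A diagonal is regular if its two triangles are regular and no third bag contains it. A side is regular if its triangle is regular and exactly one other bag contains it, this being a standard bag of the side. Let $B$ be the number of faces that are not regular.

**Lemma 6** *The bags with at least two corners have total size at least $A+BD^2$. If all faces crossed by a gap are regular, then the standard bags of these faces contain the same vertex of the gap.*

**Proof:** We distribute the sizes of these bags among the faces. A bag whose set of corners is a face gives its whole size to that face. Call any other bag with $j\ge2$ corners *foreign*. It contains fewer than $3j$ faces, since its corners induce an outerplanar graph, and it gives $D^j/(3j)$ to each of them. Thus a triangle in a foreign bag receives at least $D^4/12\ge q+D^3$. A diagonal or side in a foreign bag receives at least $D^3/9\ge q+D^2$.

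*Triangles.* We show that a triangle $\tau$ receives at least $q$, and at least $q+D^3$ if it is not regular. We may assume that it lies in no foreign bag. It then receives the sum of the sizes of all bags containing it, which is a multiple of $D^3$.

For each edge $ab$ of $\tau$, let $x_{ab}$ be the third corner of the other triangle on $ab$, or the tip of $ab$ if $ab$ is a side. Choose a bag containing the clique $\{a,b,x_{ab}\}\cup W$. Let $Q$ be the median of the three chosen bags in the tree. Then $Q\supseteq\tau\cup W$, and $Q$ has no other corner.

Consider a gap that crosses $\tau$ and connects sites $t$ and $t'$. Two of the vertices $x_{ab}$ are joined by a path that uses only corners outside $\tau$, the tips $s_t$ and $s_{t'}$, and this gap. So $Q$ contains a vertex of the gap or one of these two tips. The gaps are disjoint, and a tip serves at most four gaps while its size is $32>2^4$. Hence $d(Q)\ge q$, with equality only if $Q$ is standard. If $\tau$ receives exactly $q$, it is therefore regular. Otherwise it receives at least $q+D^3$.

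*Diagonals and sides whose triangles are regular.* We show that such a face receives at least $q$, and at least $q+D^2$ if it is not regular. Again assume that it lies in no foreign bag. It then receives the sum of the sizes of all bags containing it other than those of its triangles. This is a multiple of $D^2$, which settles the case of a diagonal.

Let the face be side $t=\{a,b\}$, and let $Q$ be the bag of its triangle. Let $K$ be the bag nearest to $Q$ that contains $s_t$, and let $K^-$ be the next bag toward $Q$. Since $\{a,b,s_t\}\cup W$ is a clique, both $K$ and $K^-$ contain $\{a,b\}\cup W$. Each gap crossing the side gives a path from $s_t$, along the gap, to a vertex of $Q$. This path meets $K\cap K^-$, and $s_t\notin K^-$. So $K\cap K^-$ meets each such gap. Hence $d(K)\ge q$, with equality only if $K$ is standard. If the side receives exactly $q$, it is regular. Otherwise it receives at least $q+D^2$.

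*The remaining faces.* A triangle that is not regular has a surplus of at least $D^3\ge D^2+3\Lambda D^2$. It keeps $D^2$ and pays $q+D^2$ to each of its three edges, where $q$ is the quota of that edge. This proves the first claim.

For a regular side, $K^-=Q$, because only two bags contain $\{a,b\}$. So $K$ and $Q$ share a vertex in each gap crossing the side. For a regular diagonal, the bags $Q,Q'$ of its triangles are adjacent for the same reason. A gap crossing the diagonal lies on a path between the third corners of the two triangles. This path can be chosen to use only the gap, two tips, and corners off the diagonal. It meets $Q\cap Q'$, and it can do so only in the gap. The second claim follows. $\square$

The standard bag $K_t$ of a regular side $t$ determines the pieces at $t$, and with them $C_t$ and $\mathrm{cost}_t$.

**Lemma 7** *For a regular side $t$, the bags meeting $C_t$ have at most one corner each, and their total size is at least $\mathrm{cost}_t$. No bag meets both $C_t$ and $C_{t'}$ for distinct regular sides $t,t'$.*

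**Proof:** The set $C_t$ is a component of $G-K_t$, so it is a block. By Lemma 2, every bag meeting it lies in $C_t\cup N(C_t)$, which has one corner. In particular, $K_{t'}$ misses $C_t$. As $g_t\notin C_{t'}$, the set $C_t$ lies in a component of $G-K_{t'}$ other than $C_{t'}$. By Lemma 2, no bag meets both.

Next, if $I^\circ$ is a block, then the bags meeting it have total size at least $8F(I)$. We use induction on $|I|$. Take a vertex $y\in I^\circ$ as in Lemma 2. It splits $I$ into $I_1$ and $I_2$, whose sets of inner vertices are empty or blocks. By Lemma 2, no inner vertex of $I_1$ or $I_2$ is adjacent in $H$ to both ends of $I$. So $N(I^\circ)\cup\{y\}$ is a maximal clique, and its size is $8f(I)$ by (3). This bag, the bags meeting $I_1^\circ$, and the bags meeting $I_2^\circ$ are all different, which completes the induction.

Now apply Lemma 2 to $C_t$, and take a bag $K$ containing $N(C_t)$ and a vertex of $C_t$. Put $Y=D\Gamma2^{c_t-n_t}\ge D$. All vertices of $C_t$ have size 2, so $d(K)\ge Y$ by (4). There are three cases.

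- If $K$ has two vertices of $C_t$, then $d(K)\ge Y+D$.
- If it has one and this is not $g_t$, then another bag contains $g_t$ and its neighboring corner. The total is again at least $Y+D$.
- Otherwise $K=N(C_t)\cup\{g_t\}$. The nonempty sets $I^\circ$ of the pieces are then distinct components of $G-K$, and the total is at least $Y+8\sum F(I)$.

By (5), each case gives at least $\mathrm{cost}_t$. $\square$

**Theorem 8** *From the constraint system and its junction tree one can compute $G$ and an integer $\theta$ such that $T(G)\ge\theta$, with equality if and only if the system is satisfiable. The time is $2^{O(p+h)}$ times a polynomial in the input length, and $T(G)\le2^{O(p+h)}E$.*

**Proof:** We first show that
$$T(G)=A+\min_u\sum_t\mathrm{cost}_t(u). \tag{6}$$
Lemma 5 gives one inequality. For the other, take $H$ optimal, using Lemma 1. In each gap that crosses only regular faces, let $u$ choose the common vertex given by Lemma 6. In the other gaps, choose arbitrarily. There are at most $3pB$ other gaps, and they end at no more than $6pB$ sites. Every remaining site has a regular side whose standard bag agrees with $u$. Lemmas 6 and 7 and (5) give
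$$T(G)\ge A+BD^2+\sum_t\mathrm{cost}_t(u)-6pB\cdot D(16\Gamma+1)\ge A+\sum_t\mathrm{cost}_t(u).$$
This proves (6).

For a cut $u$, put
$$\theta=A+D\Gamma\sum_t(1+c_t-n_t)+8\sum_{\text{all pieces } I}\Phi(I).$$
This number does not depend on $u$. Indeed, each ring has a fixed number of pieces, the pieces partition its edges, and $\Phi$ is affine.

For integers $i$ we have $2^i\ge1+i$, with equality exactly for $i\in\{0,1\}$. Together with Lemma 4, this gives $A+\sum_t\mathrm{cost}_t(u)\ge\theta$. Equality holds exactly when every ring is cut evenly and $c_t-n_t\in\{0,1\}$ at every site.

For even cuts, $c_t-n_t$ is the number of pieces at $t$ with two marked edges. By (2), it equals 2 exactly when $t$ is the shared site of an exclusion and the two rings have the excluded values. So $\theta$ is attained if and only if some assignment violates no exclusion.

Finally, $G$ has $O(EL^2+p)$ vertices, and the tree of Lemma 5 has $O(EL^2)$ bags of size at most $D^4$. The bounds on the time and on $T(G)$ follow. $\square$

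## 5 The Binary Problem

The graph of Section 4 has vertices of different sizes, but all these sizes are powers of two. We now remove the difference.

**Lemma 9** *Let $G'$ arise from $G$ by replacing each vertex of size $2^i$ with a clique of $i$ binary vertices, and joining the cliques of adjacent vertices completely. Then $T(G')=T(G)$.*

**Proof:** A junction tree of $G$ expands to one of $G'$ with the same bag sizes. Conversely, given a junction tree of $G'$, keep in each bag only those replacement cliques that it contains entirely. The bags containing an entire replacement clique form a nonempty subtree. The cliques of two adjacent vertices together form a clique, so they share a bag. We obtain a junction tree of $G$ whose bags are no larger. $\square$

For a Bayesian network, $T$ and the cliquewidth refer to the moral graph, in which each vertex forms a clique with its parents. For a CNF formula, a junction tree refers to the graph that joins variables sharing a clause.

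**Theorem 10** *Let a CNF formula be given with a junction tree having at most $k^2$ variables per bag, and let $\ell$ be the input length. In time $2^{O(k)}\ell^{O(1)}$ one can compute an integer $\theta$ and a Bayesian network with binary variables, at most two parents per vertex and cliquewidth $O(k)$, such that*
$$\theta\le T\le2^{O(k)}\ell^{O(1)},$$
*and $T=\theta$ if and only if the formula is satisfiable.*

**Proof:** We may assume that $k\ge2$, that there is a clause, and that no clause is empty. We use the usual grouping of Boolean variables. Label the variables from $\{1,\dots,k^2\}$ so that labels are distinct within each bag, and divide the labels into $k$ groups of $k$.

For each bag $X$ and group $i$, create a variable $(X,i)$. Its values are the truth assignments to the variables of $X$ in group $i$. For adjacent bags $X,X'$, exclude every pair of values of $(X,i)$ and $(X',i)$ that disagree on a common variable.

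For each clause, create a variable whose values are its literals, and choose a bag $X$ containing the variables of the clause. Exclude each literal together with every value of the appropriate $(X,i)$ that makes it false.

Discard variables that occur in no exclusion. The resulting system is satisfiable exactly when the formula is. It has a junction tree with $p=2k$: use one bag for each bag of the given tree, one for each of its edges, and one for each clause. Take $h=k+2$, so that $m\ge\max(2^k,2k^2)$, and duplicate values until each variable has exactly $m$.

Apply Theorem 8 and Lemma 9. By Lemma 5, the resulting graph $G'$ has cliquewidth at most $4\log D=O(k)$.

Form a Bayesian network whose roots are the vertices of $G'$. For each edge of $G'$, add a binary child of its two ends. In the moral graph, each child is a block of every minimal triangulation, so it lies in exactly one maximal clique, of size 8. Every edge of $G'$ lies in a triangle of $G'$, so these cliques absorb no maximal clique of a triangulation of $G'$. Hence $T=T(G')+8|E(G')|$. Add $8|E(G')|$ to the threshold. $\square$

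## 6 Algorithm and Complexity

Figure 1 gives the standard dynamic program [ACP87, BT01, BF05], written for the total state space.

> **ALGORITHM Optimize$(C,\theta)$**
>
> **Input:** A connected vertex set $C$ of $G$, and a budget $\theta$.
>
> **Output:** The cost of a junction tree of $G[C\cup N(C)]$ whose root contains $N(C)$, or $\infty$.
>
> **For** every $X$ with $N(C)\subsetneq X\subseteq C\cup N(C)$ and $|X|\le\log\theta$,
> compute $d(X)+\sum_{C'}\text{Optimize}(C',\theta)$, where $C'$ ranges over the components of $G[C\setminus X]$.
>
> **Return** the least value, or $\infty$ if there is none, and store it for later calls.

Figure 1: The exact algorithm. It is called on each component of $G$, and the results are added.

**Theorem 11** *An optimal junction tree can be found in time $n^{O(\log T)}\le T^{O(\log T)}$, where $T=T(G)$.*

**Proof:** By induction, every finite output is the cost of a junction tree as specified. Suppose $\theta\ge T$, and let $H$ be an optimal minimal triangulation. For a block $C$, Lemma 2 provides a maximal clique of $H$ that is an admissible $X$. The components $C'$ are again blocks. By induction, the output is at most the total size of the maximal cliques meeting $C$. So the algorithm returns $T$.

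Every set $C$ that occurs is a component of $G-X$ with $|X|\le\log\theta$. The time is therefore $n^{O(\log\theta)}$. Try $\theta=2,4,8,\dots$ until the result is at most $\theta$, and recover the tree from the stored choices. Finally, $n\le T$. $\square$

For the converse of Theorem 10 we use a result of Allender, Chen, Lou, Papakonstantinou and Tang [ACLPT14]. Suppose a language is accepted by a nondeterministic polynomial time machine with $O(\log^2\ell)$ work space and an unbounded stack. Then the language reduces in polynomial time to satisfiability of CNF formulas that are given with a tree decomposition of width $O(\log^2\ell)$ of the variable–clause incidence graph.

**Theorem 12** *The following problems reduce to each other in polynomial time.*

*(i) Given a graph $G$ with state space sizes, and $\theta$ in unary, decide whether $T(G)\le\theta$.*

*(ii) Given a Bayesian network with binary variables, some evidence, and a junction tree with at most $\log^2\ell$ variables per bag, where $\ell$ is the input length, decide whether the evidence has positive probability.*

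*Moreover, (ii) is solvable in polynomial time if and only if optimal junction trees can be found in time polynomial in $T(G)$.*

**Proof:** For an instance of (ii), write one clause forbidding each zero entry of each table, and one unit clause for each observation. The formula is satisfiable exactly when the evidence has positive probability. Theorem 10 with $k=\lceil\log\ell\rceil$ gives an instance of (i) of polynomial length.

Conversely, run Figure 1 nondeterministically. Guess $X$, add $d(X)$ to a counter, and reject if the counter exceeds $\theta$. Keep pending calls on the stack. Represent a set $C$ by its least vertex and the bag of the calling level, which takes $O(\log^2\ell)$ bits. Membership in $C$ and in $N(C)$ can be tested in logarithmic space [Re08]. There are at most $n$ calls, since each removes a vertex. So the cited result gives a formula and a decomposition, which we may take to be a rooted binary tree.

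Turn the formula into a Bayesian network as follows. Its variables are independent fair coins. For each clause and each bag containing it, add the disjunction of the literals of that clause whose variables are in the bag and of the corresponding disjunctions at the child bags. Compute this disjunction by a chain of deterministic vertices with at most two parents. The evidence says that the topmost disjunction of each clause is true. This network has a junction tree with $O(\log^2\ell)$ variables per bag, obtained from the given decomposition. Polynomial padding makes it an instance of (ii).

For the last statement, an algorithm polynomial in $T(G)$ solves (i), since it can be stopped after polynomially many steps in $\theta$. Conversely, suppose (ii) is solvable in polynomial time. The reduction just given also applies when a prefix of the machine's guesses is prescribed in the input. Try $\theta=1,2,\dots$ to find $T(G)$, and then recover an accepting run one guess at a time. $\square$

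We state the lower bounds under three hypotheses. The first is $\mathrm{FPT}\ne\mathrm{W}[1]$. The second is the *$k\times k$ Clique hypothesis*, which says that a clique of $\kappa$ vertices in a graph with $\kappa^2$ vertices cannot be found in time $\kappa^{o(\kappa)}$. The problem comes from [LMS18], and the hypothesis is due to Szeider (see [LV26]). The third is the *Satisfiability Hypothesis* [SH90], which says that 3-SAT on $s$ variables cannot be solved in time $2^{O(s^{1-\epsilon})}$ for any $\epsilon>0$. We do not use the Exponential Time Hypothesis, whose refutation has been announced (see [LV26]). As usual, $o(s)$ stands for $s/g(s)$ with $g$ computable, nondecreasing and unbounded.

**Theorem 13** *For Bayesian networks with $n$ binary variables and cliquewidth $k$, the optimal total state space $T$ cannot be computed*

*(a) in time $2^{o(k^2)}n^{O(1)}$, or in time $T^{O(1)}$, unless $\mathrm{FPT}=\mathrm{W}[1]$;*

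*(b) in time $T^{o(\log T)}$, unless the $k\times k$ Clique hypothesis fails;*

*(c) in time $T^{O((\log T)^{1-\epsilon})}$ for any $0<\epsilon<1$, unless the Satisfiability Hypothesis fails.*

**Proof:** Any formula with $s$ variables has a junction tree with a single bag. We apply Theorem 10 to it with parameter $\lceil\sqrt s\,\rceil$.

The existence of a $\kappa$-clique in a graph with $M$ vertices is expressed by a formula with $s=\kappa\lceil\log M\rceil$ variables and length $(\kappa M)^{O(1)}$. The variables spell the names of $\kappa$ vertices, and the clauses forbid each pair of names that is not an edge.

The first algorithm in (a) would decide this formula in time $2^{s/g(s)}(\kappa M)^{O(1)}$. If $g(s)\ge\kappa$, this is polynomial. Otherwise $s$ is bounded by a computable function of $\kappa$. So Clique would be fixed-parameter tractable. This last step is standard (see [Mo26, LV26]). The second algorithm in (a) is a special case of the first, because $T\le n2^k$.

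For (b), let $M=\kappa^2$. The formula has length $2^{O(\sqrt s)}$, so $T\le2^{O(\sqrt s)}$. The time would be $2^{o(s)}=\kappa^{o(\kappa)}$.

For (c), a 3-CNF formula with $s$ variables also gives $T\le2^{O(\sqrt s)}$. The time would be $2^{O(s^{1-\epsilon/2})}$. $\square$

## 7 Discussion

Under the $k\times k$ Clique hypothesis, finding an optimal junction tree takes time $T^{\Theta(\log T)}$ in the worst case, while using it takes time about $T$. Pruning rules and better search can improve only the constant in that exponent. Theorems 10 and 12 need no hypothesis. They show that a substantially faster method for optimal triangulation would also be a faster method for testing evidence at much larger cliquewidth.

In terms of the cliquewidth, Theorem 11 gives time $2^{O(k^2)}$ for binary variables whenever $k=\Omega(\log n)$. We do not prove a matching upper bound for smaller $k$.

The lower bounds concern the exact optimum of the sum. They do not apply to the heaviest clique, because our construction encodes the formula in the smaller bags. Nor do they exclude good approximations, since the guaranteed gap between satisfiable and unsatisfiable instances is only an additive 1. For binary variables, [Ko21] yields a junction tree of total state space at most $nT^2$ in time polynomial in $T$. A natural next question is whether a constant factor can be reached in that time.
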